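\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition} \newtheorem{defin}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Property}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{\sc Spanning Trees, Reciprocity and the Steady State Impedance of Sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transience class measures how many particles an Abelian sandpile can absorb before it becomes recurrent, and it can be exponential in the size of the graph. We study the same storage question in the steady state, and show that it obeys a square root law on every graph. Let $\Gamma^2$ be the sum of $(\deg(x)-1)^2$ over all vertices but one. The expected number of particles that can be added at a site before one of them reaches the sink is $O(\Gamma)$, with an exponential tail on that scale. A single particle starts an avalanche which reaches the sink with probability $\Omega(1/\Gamma)$. For degree bounded graphs on $N$ vertices we have $\Gamma=O(\sqrt N)$, and expanders with an added apex show that the bound on the expectation is of the right order.

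The main step is an inequality for the Tutte polynomial. It shows that the total number of particles in the steady state has variance at most $\Gamma^2/2$, with no assumption on the geometry of the graph. We also prove an exact reciprocity theorem: interchanging source and sink interchanges the waiting times between losses of sand with the sizes of those losses.
\end{abstract}

\section{Introduction}

In the Abelian sandpile model of Bak, Tang and Wiesenfeld \cite{BTW} and Dhar \cite{Dhar}, particles are dropped on the vertices of a graph. A vertex which holds as many particles as its degree topples and sends one particle along each of its edges. One vertex, the sink, absorbs whatever reaches it. After an initial transient period the pile moves among the recurrent configurations, and its steady state is the uniform distribution on them.

The transient period is measured by the transience class of Babai and Toumpakari \cite{BT}. On the $n\times n$ grid it was bounded by $O(n^{30})$ by Babai and Gorodezky \cite{BG}, by $O(n^7)$ by Choure and Vishwanathan \cite{CV}, and placed between $\Omega(n^4)$ and $O(n^4\log^4 n)$ by Durfee, Fahrbach, Gao and Xiao \cite{DFGX}. The approach of \cite{CV} treats the sandpile as an electric network. It defines an impedance between two sites, the number of particles that one of them can receive before the other topples. It bounds this impedance by harmonic functions, and shows that it satisfies reciprocity up to a factor involving the number of edges.

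We ask what becomes of this picture once the transient period is over. In the steady state one particle leaves, on average, for each particle that enters. This does not say for how long the pile can hold on to its input, or how large the eventual losses are. These quantities depend on whole avalanches, in which a site may topple many times, and the usual correspondence with spanning trees does not describe whole avalanches.

\medskip
\noindent\textbf{Our contribution:} Let $G=(V,E)$ be a finite connected multigraph without loops, with degrees $d(x)$. Fix any vertex $z$, preferably one of largest degree, and put
\[
\Gamma=\Big(\sum_{x\ne z}(d(x)-1)^2\Big)^{1/2}.
\]
We assume $\Gamma\ge1$, which excludes only stars centered at $z$. Take distinct vertices $v$ and $w$, let $w$ be the sink, and let the configuration be drawn from the steady state. The \emph{steady state impedance} $I(v,w)$ is the largest number of particles that can be added at $v$ with none reaching $w$. The \emph{burst size} $B(v,w)$ is the number of particles that reach $w$ when one is added at $v$. We write $p(v,w)=\Pr[B(v,w)\ge1]$.

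\begin{thm}[Square root law]\label{thm:main}
For every $G$, all distinct $v,w$, and all integers $j\ge0$,
\[
\E\, I(v,w)\le\sqrt{3/2}\;\Gamma,\qquad
p(v,w)\ge\frac1{\sqrt{6\Gamma^2+1}},\qquad
\Pr[I(v,w)\ge10(j+1)\Gamma]\le3^{-j}.
\]
\end{thm}

No distance, resistance or expansion parameter appears in these bounds. They rest on a concentration theorem for the weight $|\eta|$, the total number of particles in a configuration $\eta$.

\begin{thm}[Concentration of the weight]\label{thm:mass}
Let $\eta$ be a uniform recurrent configuration of $G$, with any choice of sink. Then $\Var|\eta|\le\Gamma^2/2$. Moreover, for all real $t>0$ and integers $j\ge0$,
\[
\Pr\big[|\eta|\ge\E|\eta|+t\big]\le\exp\Big(-\frac{t^2}{\Gamma^2+2t}\Big),\qquad
\Pr\big[\,\big||\eta|-\E|\eta|\big|\ge5(j+1)\Gamma\big]\le3^{-j}.
\]
\end{thm}

Thus the weight fluctuates, up to a constant factor, no more than it would if the heights were independent and uniform. In particular, the density of the steady state concentrates on every growing sequence of degree bounded graphs. The same statement holds for the external activity of a uniform spanning tree and for the sum of a uniform $G$-parking function, since these have the law of $\pm|\eta|$ up to a shift.

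Our third result shows that reciprocity becomes an identity in the steady state.

\begin{thm}[Reciprocity]\label{thm:rec}
For all distinct $v,w$ and all integers $j\ge0$,
\[
\Pr[I(v,w)=j]=\Pr[B(w,v)>j].
\]
In particular $p(v,w)=p(w,v)$ and $\E\,I(v,w)=\frac12\Var B(w,v)$.
\end{thm}

The two sides refer to different sandpiles, with sinks $w$ and $v$ respectively. In Section \ref{sec:exp} we show that the bounds on $\E\,I$ and $\Var|\eta|$ have the right order even when all vertices but $z$ have degree at most four.

We fall short of the principal open problem on the steady state, which is to prove a power law \emph{upper} bound for avalanches on the square lattice. Our bound on $p$ goes in the other direction, and we do not expect it to be tight on the grid.

\subsection{Related Work}

\textbf{The weight of a recurrent configuration:} Merino \cite{Merino} proved that the generating function of the weight is a specialization of the Tutte polynomial. The mean weight is therefore given by the ratio of the number of spanning unicyclic subgraphs to the number of spanning trees. This ratio was studied by Levine and Peres \cite{LP14} and evaluated for planar graphs by Kassel and Wilson \cite{KW}. On the complete graph $K_n$ the weight is equivalent to the displacement in linear probing, whose variance has order $n^3$ \cite{FPV}. This matches $\Gamma^2$. Huh \cite{Huh} proved that the distribution of the weight is log-concave, which we use for the lower tail. We are not aware of an earlier variance bound of order $\Gamma^2$ for general graphs.

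\noindent\textbf{Avalanches:} Dhar \cite{Dhar} expressed the expected number of topplings through the Green function. Ivashkevich, Ktitarev and Priezzhev \cite{IKP} split an avalanche into waves, which are described by spanning forests. Bhupatiraju, Hanson and J\'arai \cite{BHJ} used waves to bound the critical exponents on $\mathbb Z^d$. Bou-Rabee \cite{BR} recently proved that avalanches on $\mathbb Z^2$ are finite, with a radius tail bounded by a negative power of the logarithm. The term burst size is from Levine \cite{Levine}, who also showed that the steady state law of the weight governs the threshold of the closed sandpile started from very negative heights.

\noindent\textbf{Divisors on graphs:} Our proof of reciprocity uses the language of Baker and Norine \cite{BN}, which does not single out a sink. The staircase of effective divisors with two marked points that we follow is a familiar object there; see for example Pflueger \cite{Pf}. What we add is its reading as a steady state process with either point as the sink.

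\section{Preliminaries}

\subsection{The Abelian Sandpile Model}

Fix a sink $w$. A configuration $\eta:V\setminus\{w\}\to\mathbb N$ is \emph{stable} if $\eta(x)<d(x)$ for all $x$. The operator $a_v$ adds a particle at $v$ and topples until the configuration is stable. We write $\tau(X)$ for the number of spanning trees of a graph $X$, and $\tau=\tau(G)$.

\begin{prop}[\cite{Dhar}]\label{p:dhar}
There are $\tau$ recurrent configurations. The operators $a_v$ commute, and each of them permutes the recurrent configurations.
\end{prop}

Adding a particle changes the weight by $1-B(v,w)$ and preserves the uniform law. Hence $\E\,B(v,w)=1$.

A \emph{divisor} is an element of $\mathbb Z^V$, and we identify a vertex with its unit vector. Two divisors are equivalent if they differ by an integer combination of columns of the Laplacian of $G$. An equivalence class is \emph{effective} if it contains a nonnegative divisor. If $C$ is effective then so is $C+x$ for every vertex $x$.

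\begin{defin}
A vertex $x$ is a \emph{base point} of a class $C$ if $C$ is effective and $C-x$ is not.
\end{defin}

For a stable $\eta$, let $D_\eta(x)=d(x)-1-\eta(x)$ for $x\neq w$, and $D_\eta(w)=0$. Then $\eta$ is recurrent exactly when $D_\eta$ is $w$-reduced \cite{BN,HLMPPW}. Every class contains exactly one $w$-reduced divisor, and the class is effective exactly when that divisor is nonnegative at $w$ \cite{BN}. Changing the coefficient at $w$ does not affect being $w$-reduced. These facts give the following.

\begin{prop}\label{p:base}
The map $\eta\mapsto[D_\eta]$ is a bijection from the recurrent configurations with sink $w$ to the classes which have $w$ as a base point.
\end{prop}

The \emph{level} of a recurrent configuration is $\ell(\eta)=|\eta|+d(w)-|E|$. The \emph{nullity} $\nu(H)$ of an edge set $H$ is the dimension of its cycle space. Let
\[
Z(\lambda)=\sum_H\lambda^{\nu(H)},
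\]
where $H$ runs over the connected spanning subgraphs of $G$. In terms of the Tutte polynomial, $Z(\lambda)=T_G(1,1+\lambda)$.

\begin{prop}[\cite{Merino,Huh}]\label{p:merino}
For every choice of sink, $\E(1+\lambda)^{\ell}=Z(\lambda)/\tau$. The sequence $\Pr[\ell=k]$ is log-concave and has no internal zeros.
\end{prop}

The second assertion is Huh's theorem on $h$-vectors of matroids representable in characteristic zero, applied to the cographic matroid of $G$. We write $\kappa=\E\ell$ and $\sigma^2=\Var\ell=\Var|\eta|$. Neither depends on the sink.

\subsection{Basics of Spanning Trees and Electric Networks}

Let $T$ be a uniform spanning tree of $G$. For an edge set $F$, the graph $G/F$ is obtained by contracting the edges of $F$. Any other edges which become loops are kept. If $F$ is a forest then $\Pr[F\subseteq T]=\tau(G/F)/\tau$. Repeated use of Rayleigh's monotonicity principle gives negative correlation \cite[Chapter 4]{LyPe}.

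\begin{prop}\label{p:neg}
For disjoint edge sets $F$ and $F'$, we have $\Pr[F\cup F'\subseteq T]\le\Pr[F\subseteq T]\Pr[F'\subseteq T]$.
\end{prop}

We regard a cycle as a set of edges. A loop and a pair of parallel edges are cycles. For a cycle $C$ of $G$ put $\omega(C)=\tau(G/C)/\tau$. There are $\tau(G/C)$ connected spanning subgraphs whose only cycle is $C$, so
\begin{equation}\label{e:kappa}
\kappa=Z'(0)/\tau=\sum_C\omega(C).
\end{equation}

\begin{lem}[Sum rule for cycles]\label{l:sum}
Let $e$ be an edge of a connected multigraph $X$, loops allowed. Then
\[
\sum_{C\ni e}\tau(X/C)\le\tau(X).
\]
For every vertex $x$ of $G$, the cycles through $x$ satisfy $\sum_{C\ni x}\omega(C)\le(d(x)-1)/2$.
\end{lem}

\noindent\textbf{Proof:} A spanning tree of $X$ which avoids $e$ is specified by the cycle $C$ that $e$ closes in it, together with a spanning tree of $X/C$. So the first sum equals the number of spanning trees avoiding $e$. A cycle of $G$ through $x$ uses exactly two edges at $x$. So the second sum is half the expected number of edges at $x$ which are not in $T$, and at least one edge at $x$ is in $T$. $\blacksquare$

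\section{Reducing the steady state impedance to fluctuations of the weight}

We first translate particle addition into an operation on classes.

\begin{lem}\label{l:dyn}
Let $\eta$ be recurrent with sink $w$, and let $C=[D_\eta]$. Suppose that adding $k$ particles at $v$ sends $j$ particles to the sink and leaves the configuration $\eta'$. Then
\[
[D_{\eta'}]=C-kv+jw,\qquad j=\min\{i\in\mathbb Z:\ C-kv+iw\text{ is effective}\}.
\]
\end{lem}

\noindent\textbf{Proof:} Extend $\eta$ and $\eta'$ by zero at $w$. Topplings turn the divisor $\eta+kv$ into $\eta'+jw$, so these two are equivalent. This gives the first identity. Since $\eta'$ is recurrent, $w$ is a base point of $[D_{\eta'}]$ by Property \ref{p:base}. This gives the second. $\blacksquare$

\medskip
Call a class a \emph{corner} if both $v$ and $w$ are base points of it. By Lemma \ref{l:dyn}, the corners correspond to the recurrent configurations with sink $w$ for which $B(v,w)\ge1$. We call these the \emph{burst states}. The definition of a corner is symmetric, so the corners also correspond to the burst states with source $w$ and sink $v$.

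Start from a burst state, with corner $C$, and add particles at $v$ one by one until a burst state appears again. Let $b(C)$ be the number of particles lost at the first addition. Let $t(C)$ be the total number of additions, and let $\Phi(C)$ be the corner of the new burst state. Define $b'$, $t'$ and $\Phi'$ in the same way with source $w$ and sink $v$.

\begin{lem}[Reciprocity lemma]\label{l:rec}
For every corner $C$ we have
\[
b'(\Phi(C))=t(C),\qquad t'(\Phi(C))=b(C),\qquad \Phi'(\Phi(C))=C.
\]
\end{lem}

\noindent\textbf{Proof:} Write $b=b(C)$ and $t=t(C)$. Both are at least $1$. By Lemma \ref{l:dyn},
\begin{align*}
b&=\min\{i:\ C-v+iw\text{ is effective}\},\\
t&=\max\{k:\ C+bw-kv\text{ is effective}\},
\end{align*}
and $\Phi(C)=C+bw-tv$. Now apply the same formulas to $\Phi(C)$ with the two vertices interchanged. The number $b'(\Phi(C))$ is the least $i$ for which
\[
\Phi(C)-w+iv=C+(b-1)w-(t-i)v
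\]
is effective. This class is effective for $i=t$, because $C$ is effective and $b\ge1$. If it were effective for some $i<t$, then $C+(b-1)w-v$ would be effective, contrary to the minimality of $b$. Hence $b'(\Phi(C))=t$.

Next, $t'(\Phi(C))$ is the largest $k$ for which $\Phi(C)+tv-kw=C+(b-k)w$ is effective. Since $w$ is a base point of $C$, this is $b$. Finally $\Phi'(\Phi(C))=\Phi(C)+tv-bw=C$. $\blacksquare$

\medskip
So $\Phi$ permutes the corners, and interchanging source and sink runs the whole sequence of bursts and waiting times backwards, with their roles exchanged.

For a burst state $\eta$ with corner $C$, call $a_v\eta,a_v^2\eta,\dots,a_v^{t(C)}\eta$ a \emph{run} of length $t(C)$. Every cycle of the permutation $a_v$ contains a burst state, since otherwise the weight would increase forever. Hence the runs partition the recurrent configurations. No particle is lost within a run. Along a run of length $k$, therefore,
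\begin{equation}\label{e:run}
\text{$I(v,w)$ takes the values $k-1,\dots,1,0$, and $\ell$ takes $k$ consecutive values.}
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:rec}:} By \eqref{e:run}, $\tau\Pr[I(v,w)=j]$ is the number of corners with $t(C)>j$. By Lemma \ref{l:rec}, this is the number of corners with $b'(C)>j$, which is $\tau\Pr[B(w,v)>j]$. Taking $j=0$ gives $p(v,w)=p(w,v)$. Writing $B=B(w,v)$ and using $\E B=1$,
\[
\E\,I(v,w)=\sum_{j\ge0}j\Pr[B>j]=\tfrac12\E[B(B-1)]=\tfrac12\Var B.\qquad\blacksquare
\]

\noindent\textit{Remark:} Let $\mathcal B_x$ be the set of classes with base point $x$. It has $\tau$ elements, and $p(v,w)=|\mathcal B_v\cap\mathcal B_w|/\tau$. With the convention $p(v,v)=1$, the matrix $p$ is thus positive semidefinite. Also $1-p(v,w)=|\mathcal B_v\triangle\mathcal B_w|/2\tau$ satisfies the triangle inequality, as effective resistance does.

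\medskip
The next lemma is the promised reduction.

\begin{lem}\label{l:red}
For all distinct $v,w$,
\[
2\,\E\,I(v,w)+1\le\sqrt{12\sigma^2+1},\qquad p(v,w)\ge\frac1{\sqrt{12\sigma^2+1}}.
\]
\end{lem}

\noindent\textbf{Proof:} Let $R$ be the length of the run which contains a uniform recurrent configuration. Conditioned on the run, the configuration is uniform in it. By \eqref{e:run} the conditional variance of $\ell$ is $(R^2-1)/12$. The variance of $\ell$ is at least the mean of its conditional variance, so $\E R^2\le12\sigma^2+1$. Again by \eqref{e:run},
\[
\E\,I(v,w)=\frac{\E R-1}{2},\qquad p(v,w)=\E\frac1R\ge\frac1{\E R}.
\]
It remains to use $\E R\le(\E R^2)^{1/2}$. $\blacksquare$

\section{Bounding the fluctuations of the weight}

Put $S=\sum_{x\ne z}(d(x)-1)(d(x)-2)$. The aim of this section is the following inequality.

\begin{thm}\label{thm:tutte}
For all $\lambda\ge0$,
\[
T_G(1,1+\lambda)\le\tau\exp\Big(\kappa\lambda+\frac{S\lambda^2}4\Big).
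\]
\end{thm}

We will build up a connected subgraph one cycle at a time. A new cycle which avoids the existing ones is no more likely than it was at the start, by negative correlation. A new cycle which touches them is controlled by the sum rule, whatever its length.

\subsection{Adding one cycle}

Call an edge set $K$ \emph{cyclic} if each of its edges lies on a cycle contained in $K$. The empty set is cyclic. Let $V(K)$ be the set of endpoints of the edges of $K$. The \emph{core} of an edge set is the union of its cycles, and it has the same nullity as the set itself. The connected spanning subgraphs with core $K$ correspond to the spanning trees of $G/K$. Hence
\begin{equation}\label{e:core}
Z(\lambda)=\sum_{K\text{ cyclic}}\lambda^{\nu(K)}\tau(G/K).
\end{equation}

\begin{lem}\label{l:ear}
A cyclic set $K'$ can be written in at least $\nu(K')$ ways as $K\cup C$, where $K$ is cyclic, $\nu(K)=\nu(K')-1$, and $C$ is a cycle of $G/K$.
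\end{lem}

\noindent\textbf{Proof:} Choose a maximal forest in $K'$. There are $\nu(K')$ edges $e$ of $K'$ outside it. For each of them let $K_e$ be the core of $K'-e$, which has nullity $\nu(K')-1$. In $G/K_e$ the set $K'\setminus K_e$ has nullity one. It has no bridge, because contraction does not create bridges. So it is a single cycle of $G/K_e$. Finally, $K_e$ omits $e$ and contains every other edge of $K'$ outside the forest. Hence the sets $K_e$ are distinct. $\blacksquare$

\begin{lem}\label{l:add}
For every cyclic set $K$,
\[
\sum_{C\text{ a cycle of }G/K}\tau\big(G/(K\cup C)\big)\le\tau(G/K)\Big(\kappa+\sum_{x\in V(K)\setminus\{z\}}(d(x)-2)\Big).
\]
\end{lem}

\noindent\textbf{Proof:} We split the cycles $C$ of $G/K$ into two groups.

Suppose first that no edge of $C$ has an endpoint in $V(K)\setminus\{z\}$. The contraction identifies no two vertices outside $V(K)\setminus\{z\}$, so $C$ is also a cycle of $G$. Let $F$ be a maximal forest in $K$ and let $e\in C$. The set $C-e$ is a path in $G/K$, so $F\cup(C-e)$ is a forest in $G$. By Property \ref{p:neg},
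\[
\frac{\tau(G/(K\cup C))}{\tau}=\Pr[F\cup(C-e)\subseteq T]\le\Pr[F\subseteq T]\Pr[C-e\subseteq T]=\frac{\tau(G/K)}{\tau}\,\omega(C).
\]
By \eqref{e:kappa}, this group contributes at most $\kappa\,\tau(G/K)$.

Every other cycle contains an edge $e\notin K$ incident to some $x\in V(K)\setminus\{z\}$. At least two edges at $x$ belong to $K$, so there are at most $d(x)-2$ such edges at $x$. By Lemma \ref{l:sum} applied to $X=G/K$, the cycles through any one of them contribute at most $\tau(G/K)$. $\blacksquare$

\subsection{The chance of lying on a cycle}

\begin{lem}\label{l:oncycle}
For every vertex $x$ and all $\lambda\ge0$,
\[
\sum_{K\text{ cyclic},\ x\in V(K)}\lambda^{\nu(K)}\tau(G/K)\le\frac{\lambda(d(x)-1)}2\,Z(\lambda).
\]
\end{lem}

\noindent\textbf{Proof:} The left side is the sum of $\lambda^{\nu(H)}$ over the connected spanning subgraphs $H$ in which $x$ lies on a cycle. In each such $H$, at least two edges $e$ at $x$ can be deleted without disconnecting it. Deleting one of them lowers the nullity by one. Conversely, a connected spanning subgraph misses at most $d(x)-1$ edges at $x$, so it equals $H-e$ for at most $d(x)-1$ pairs $(H,e)$. Counting these pairs gives the bound. $\blacksquare$

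\medskip
\noindent\textbf{Proof of Theorem \ref{thm:tutte}:} Differentiate \eqref{e:core} and apply Lemmas \ref{l:ear}, \ref{l:add} and \ref{l:oncycle} in turn:
\begin{align*}
Z'(\lambda)&=\sum_{K'\neq\emptyset}\nu(K')\lambda^{\nu(K')-1}\tau(G/K')\\
&\le\sum_K\lambda^{\nu(K)}\sum_{C\text{ a cycle of }G/K}\tau\big(G/(K\cup C)\big)\\
&\le\kappa Z(\lambda)+\sum_{x\ne z}(d(x)-2)\sum_{K:\,x\in V(K)}\lambda^{\nu(K)}\tau(G/K)\\
&\le\Big(\kappa+\frac{S\lambda}2\Big)Z(\lambda).
\end{align*}
Here $K$ and $K'$ range over cyclic sets, and vertices of degree one contribute zero to the last two lines. Integrating from $Z(0)=\tau$ proves the theorem. $\blacksquare$

\medskip
\noindent\textit{Note:} Jensen's inequality gives $T_G(1,1+\lambda)\ge\tau(1+\lambda)^\kappa$. So the linear term in the exponent of Theorem \ref{thm:tutte} is exact.

\subsection{Concentration and the square root law}

\noindent\textbf{Proof of Theorem \ref{thm:mass}:} It suffices to prove the bounds for $\ell$. Every cycle contains a vertex other than $z$. So \eqref{e:kappa} and Lemma \ref{l:sum} give $\kappa\le\frac12\sum_{x\ne z}(d(x)-1)$, and therefore
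\begin{equation}\label{e:gamma}
\kappa+S/2\le\Gamma^2/2.
\end{equation}
As $\lambda\downarrow0$,
\[
\log\E(1+\lambda)^\ell=\kappa\lambda+\tfrac12(\sigma^2-\kappa)\lambda^2+O(\lambda^3).
\]
Comparing with Theorem \ref{thm:tutte}, we get $\sigma^2\le\kappa+S/2\le\Gamma^2/2$.

For the upper tail we use Markov's inequality, the bound $\log(1+\lambda)\ge\lambda-\lambda^2/2$, and \eqref{e:gamma}:
\begin{align*}
\Pr[\ell\ge\kappa+t]&\le\exp\Big(\kappa\lambda+\frac{S\lambda^2}{4}-(\kappa+t)\Big(\lambda-\frac{\lambda^2}2\Big)\Big)\\
&\le\exp\Big(-t\lambda+\frac{\lambda^2}{4}(\Gamma^2+2t)\Big).
\end{align*}
Choosing $\lambda=2t/(\Gamma^2+2t)$ gives the stated bound.

For the two-sided bound we may assume $\sigma>0$. Let $F(k)=\Pr[\ell\le k]$. By Property \ref{p:merino}, $F$ is the sequence of partial sums of a log-concave sequence, so it is log-concave. Put $k_0=\lfloor\kappa-2\sigma\rfloor$ and $k_1=\lceil\kappa+2\sigma\rceil$. Chebyshev's inequality gives $F(k_0)\le1/4$ and $F(k_1)\ge3/4$. Hence
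\[
F\big(k_0-j(k_1-k_0)\big)\le F(k_0)\big(F(k_0)/F(k_1)\big)^j\le3^{-j}/4.
\]
Both $k_1-k_0$ and $\kappa-k_0$ are at most $4\sigma+2\le5\Gamma$. It follows that
\begin{equation}\label{e:tails}
\Pr[\ell\le\kappa-5(j+1)\Gamma]\le3^{-j}/4,\qquad
\Pr[\ell\ge\kappa+5(j+1)\Gamma]\le3^{-j}/4,
\end{equation}
where the second bound is the same argument applied to $-\ell$. $\blacksquare$

\medskip
The bound on storage does not require the particles to be added at a single site.

\begin{cor}\label{c:drive}
Start in the steady state and add $m$ particles, at sites chosen independently of the configuration. Let $L$ be the number of particles lost to the sink. Then, for every $m$ and every integer $j\ge0$,
\[
\E(L-m)^2\le2\Gamma^2,\qquad\Pr\big[|L-m|\ge10(j+1)\Gamma\big]\le3^{-j}.
\]
\end{cor}

\noindent\textbf{Proof:} By Property \ref{p:dhar}, the initial configuration $\eta$ and the final configuration $\eta'$ are both uniform. We have $m-L=\ell(\eta')-\ell(\eta)$. So $\E(L-m)^2\le4\sigma^2\le2\Gamma^2$, and the tail bound follows from \eqref{e:tails} applied to $\eta$ and to $\eta'$. $\blacksquare$

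\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}:} The first two bounds follow from Lemma \ref{l:red} and $12\sigma^2\le6\Gamma^2$. For the third, add $m=\lceil10(j+1)\Gamma\rceil$ particles at $v$. If $I(v,w)\ge10(j+1)\Gamma$ then $L=0$, and Corollary \ref{c:drive} applies. $\blacksquare$

\section{The case of Grid Sandpile}

Let $\texttt{GRID}_n$ be the $n\times n$ grid with a sink $s$ attached along the boundary so that every ordinary vertex has degree four. Taking $z=s$ gives $\Gamma=3n$.

\begin{cor}
In the steady state of $\texttt{GRID}_n$, the weight has variance at most $9n^2/2$. For every ordinary vertex $v$, we have $\E\,I(v,s)\le4n$ and $p(v,s)\ge1/(8n)$.
\end{cor}

\noindent\textit{Remark:} An adversary can keep this pile transient for $\Omega(n^4)$ additions \cite{DFGX}. In the steady state, by Corollary \ref{c:drive}, the outflow at any given time lags behind the inflow by only $O(n)$ with high probability. For the $d$-dimensional grid the same argument gives $O(n^{d/2})$.

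\section{The case of expanders}\label{sec:exp}

For unbounded degrees, tightness is easy. Let $G$ consist of two vertices joined by $k\ge2$ parallel edges. Then $\Gamma=k-1$, $\E\,I=(k-1)/2$, $p=1/k$ and $\sigma^2=(k^2-1)/12$. We now show that the bounds on $\E\,I$ and $\sigma^2$ have the right order when the degrees that enter $\Gamma$ are bounded.

Let $H$ be a $3$-regular graph on $N$ vertices. Suppose that for some $0<\mu\le1$, every function $f$ on $V(H)$ with average $\bar f$ satisfies
\begin{equation}\label{e:gap}
\sum_{xy\in E(H)}(f(x)-f(y))^2\ge\mu\sum_x(f(x)-\bar f)^2.
\end{equation}
Such graphs exist for arbitrarily large $N$ with $\mu$ fixed. Form $G$ by joining a new vertex $s$ to each vertex of a set $A\subseteq V(H)$ of size $D=\lceil\sqrt N\rceil$. With $z=s$ we have $\Gamma\le3\sqrt N$.

\begin{thm}\label{thm:sharp}
There is $c=c(\mu)>0$ such that, for all large $N$, some vertex $v$ of $H$ has $\E\,I(s,v)\ge c\sqrt N$. Moreover $\sigma^2\ge c^2N/3$.
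\end{thm}

By reciprocity it is enough to find large bursts in the sandpile with sink $s$. For this we need the wave decomposition \cite{IKP,BHJ}. The avalanche from $v$ splits into waves, in each of which a set of vertices containing $v$ topples once. In the steady state, the expected number of waves equal to a given set $W$, where $v\in W$ and $s\notin W$, is
\[
\tau(G[W])\,\tau(G[V\setminus W])/\tau.
\]

For a uniform spanning tree $T$ of $G$, let $T_v$ be the component of $v$ in $T-s$. Let $P_v$ be the set of vertices other than $s$ on the tree path from $v$ to $s$.

\begin{lem}\label{l:wave}
$\E\,B(v,s)^2\ge\E|T_v\cap A|$.
\end{lem}

\noindent\textbf{Proof:} A wave $W$ sends $|W\cap A|$ particles to $s$. The square of a sum of nonnegative terms is at least the sum of their squares, so
\[
\E\,B(v,s)^2\ge\frac1\tau\sum_W\tau(G[W])\,\tau(G[V\setminus W])\,|W\cap A|^2.
\]
A spanning tree with $T_v=W$ consists of a spanning tree of $G[W]$, a spanning tree of $G[V\setminus W]$, and one of the $|W\cap A|$ edges from $W$ to $s$. Hence the right side is $\E|T_v\cap A|$. $\blacksquare$

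\begin{lem}\label{l:energy}
For every $v$ in $H$,
\[
\E|T_v\cap A|\ge\max\Big\{\frac{\mu D}4\Big(\frac{\E|T_v|}N\Big)^2,\ \frac\mu8\,\E\min(D,|P_v|)\Big\}.
\]
\end{lem}

\noindent\textbf{Proof:} Condition on the tree path from $v$ to $s$. Let $h$ be the potential on $G$ which is $1$ on $P_v$, is $0$ at $s$, and is harmonic elsewhere. By Wilson's algorithm \cite[Chapter 4]{LyPe}, $h(x)$ is the conditional probability that $x\in T_v$. So the average $\bar h$ of $h$ over $V(H)$ is the conditional mean of $|T_v|/N$. The conditional mean of $|T_v\cap A|$ is $\sum_{x\in A}h(x)$. This is the current into $s$, and it equals the energy of $h$ because the potential difference is one. By \eqref{e:gap} the energy is at least
\begin{align*}
\mu\sum_{x\in V(H)}(h(x)-\bar h)^2+\sum_{x\in A}h(x)^2
&\ge\frac\mu2|P_v|(1-\bar h)^2+\frac\mu2\sum_{x\in A}\big((h(x)-\bar h)^2+h(x)^2\big)\\
&\ge\frac\mu4\big(|P_v|(1-\bar h)^2+D\bar h^2\big).
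\end{align*}
The last expression is at least $\mu D\bar h^2/4$, and also at least $\frac\mu8\min(D,|P_v|)$. Take expectations, using Jensen's inequality for the first bound. $\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:sharp}:} Let $q=N^{-2}\sum_v|T_v|$. We show that some $v$ has $\E|T_v\cap A|\ge c'\sqrt N$, with $c'$ depending only on $\mu$.

If $\E q\ge1/2$, then some $v$ has $\E|T_v|\ge N/2$. Lemma \ref{l:energy} then gives $\E|T_v\cap A|\ge\mu D/16$.

Suppose $\E q<1/2$. Call an edge of $H$ \emph{crossing} if its ends lie in different components of $T-s$. Applying \eqref{e:gap} to the indicator of each component and summing shows that there are at least $\mu N(1-q)/2$ crossing edges. So their expected number is at least $\mu N/4$.

A crossing edge $e=xy$ closes a cycle $C_e$ in $T$ which passes through $s$ and has length $|P_x|+|P_y|+1$. A connected spanning subgraph with unique cycle $C$ arises as $T+e$ in exactly $|C|$ ways. Hence, by Lemma \ref{l:sum},
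\[
\E\sum_{e\text{ crossing}}\frac1{|C_e|}\le\sum_{C\ni s}\omega(C)\le\frac D2.
\]
Put $r=\mu N/(4D)$. The expected number of crossing edges with $|C_e|\le r$ is then at most $\mu N/8$. So in expectation at least $\mu N/8$ crossing edges have $|C_e|>r$, and each of these has an end $x$ with $|P_x|>(r-1)/2$. Since $H$ is $3$-regular, some $v$ has
\[
\Pr[|P_v|>(r-1)/2]\ge\mu/24.
\]
Both $D$ and $r$ have order $\sqrt N$, so the second bound of Lemma \ref{l:energy} proves the claim in this case too.

By Theorem \ref{thm:rec} and Lemma \ref{l:wave},
\[
\E\,I(s,v)=\tfrac12\big(\E\,B(v,s)^2-1\big)\ge\tfrac12\big(c'\sqrt N-1\big).
\]
Finally, Lemma \ref{l:red} gives $\sigma^2\ge(\E\,I(s,v))^2/3$. $\blacksquare$

\section{Future work and Open problems}

The main question remains that of upper bounds on $p$. On the grid, simulations suggest that the fraction of avalanches which reach the sink decays like $n^{-1/2}$ \cite{DST}. For a particle added at the center we have only the lower bound $1/(8n)$ here, and no polynomial upper bound. By Theorem \ref{thm:rec}, the problem is the same as showing that the impedance $I(s,v)$, with the boundary as the source and the center as the sink, vanishes with polynomially small probability.

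A second question concerns weights. The impedance bound of \cite{CV} uses the sum of $(d(x)-1)\pi(x)$ for a harmonic function $\pi$, and $\Gamma$ is the Euclidean counterpart of that sum for constant $\pi$. Is the variance of $\sum_x\pi(x)\eta(x)$ at most a constant times $\sum_x(d(x)-1)^2\pi(x)^2$? This would bound the number of particles needed to topple a prescribed ordinary site in the steady state. Our proof uses the Tutte polynomial, which records only the total weight.

Finally, we do not know the best constant in Theorem \ref{thm:mass}. Is $\Var|\eta|$ always at most $\sum_{x\ne z}(d(x)^2-1)/12$, its value for independent uniform heights? Two vertices joined by parallel edges give equality.

\begin{thebibliography}{99}
\bibitem{BG} L. Babai and I. Gorodezky. Sandpile transience on the grid is polynomially bounded. \emph{SODA}, 2007.
\bibitem{BT} L. Babai and E. Toumpakari. A structure theory of the sandpile monoid for directed graphs. Manuscript.
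\bibitem{BTW} P. Bak, C. Tang and K. Wiesenfeld. Self-organized criticality: an explanation of $1/f$ noise. \emph{Phys. Rev. Lett.} 59, 1987.
\bibitem{BN} M. Baker and S. Norine. Riemann--Roch and Abel--Jacobi theory on a finite graph. \emph{Adv. Math.} 215, 2007.
\bibitem{BHJ} S. Bhupatiraju, J. Hanson and A. A. J\'arai. Inequalities for critical exponents in $d$-dimensional sandpiles. \emph{Electron. J. Probab.} 22, 2017.
\bibitem{BR} A. Bou-Rabee. Sandpile avalanches in two dimensions are finite. arXiv:2610.13940, 2026.
\bibitem{CV} A. Choure and S. Vishwanathan. Random walks, electric networks and the transience class problem of sandpiles. arXiv:1105.3368, 2011.
\bibitem{DST} M. De Menech, A. L. Stella and C. Tebaldi. Rare events and breakdown of simple scaling in the Abelian sandpile model. \emph{Phys. Rev. E} 58, 1998.
\bibitem{Dhar} D. Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} 64, 1990.
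\bibitem{DFGX} D. Durfee, M. Fahrbach, Y. Gao and T. Xiao. Nearly tight bounds for sandpile transience on the grid. \emph{SODA}, 2018.
\bibitem{FPV} P. Flajolet, P. Poblete and A. Viola. On the analysis of linear probing hashing. \emph{Algorithmica} 22, 1998.
\bibitem{HLMPPW} A. E. Holroyd, L. Levine, K. M\'esz\'aros, Y. Peres, J. Propp and D. B. Wilson. Chip-firing and rotor-routing on directed graphs. In \emph{In and Out of Equilibrium 2}, 2008.
\bibitem{Huh} J. Huh. $h$-vectors of matroids and logarithmic concavity. \emph{Adv. Math.} 270, 2015.
\bibitem{IKP} E. V. Ivashkevich, D. V. Ktitarev and V. B. Priezzhev. Waves of topplings in an Abelian sandpile. \emph{Physica A} 209, 1994.
\bibitem{KW} A. Kassel and D. B. Wilson. The looping rate and sandpile density of planar graphs. \emph{Amer. Math. Monthly} 123, 2016.
\bibitem{Levine} L. Levine. Threshold state and a conjecture of Poghosyan, Poghosyan, Priezzhev and Ruelle. \emph{Comm. Math. Phys.} 335, 2015.
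\bibitem{LP14} L. Levine and Y. Peres. The looping constant of $\mathbb Z^d$. \emph{Random Structures Algorithms} 45, 2014.
\bibitem{LyPe} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{Merino} C. Merino L\'opez. Chip firing and the Tutte polynomial. \emph{Ann. Comb.} 1, 1997.
\bibitem{Pf} N. Pflueger. An extended Demazure product on integer permutations via min-plus matrix multiplication. Preprint, 2022.
\end{thebibliography}

\end{document}
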